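\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb, latexsym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{convention}[thm]{Convention}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ret}{\mathrm{Ret}}

\numberwithin{equation}{section}

\begin{document}
\title{The number of indecomposable involutive solutions of the Yang-Baxter equation of arbitrary multipermutation level}
\author{Claude}
\date{Autonomous unpublished manuscript}


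\begin{abstract}
We count asymptotically the indecomposable involutive multipermutation solutions of the Yang-Baxter equation of size $n$, with no restriction on the level or on the permutation group. Let $p=3$ if $3\mid n$, and let $p$ be the least prime divisor of $n$ otherwise. For composite $n$ there are $p^{(1+o(1))n/p}$ such solutions. For fixed $p$, unless $p=2$ and $4\mid n$, we obtain an asymptotic formula with an exponentially small relative error, and we show that almost every such solution is a $p$-fold extension of a solution with a regular permutation group. We deduce that the proportion of multipermutation solutions among all indecomposable solutions does not tend to~$1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intr}

The Yang-Baxter equation comes from the theory of exactly solvable models, and Drinfeld \cite{Dr} proposed to look for its solutions among maps of sets. A \emph{set-theoretic solution} is a set $X$ together with a map $r\colon X^2\to X^2$, written $r(x,y)=(\sigma_x(y),\tau_y(x))$, such that
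\[
(\mathrm{id}\times r)(r\times \mathrm{id})(\mathrm{id}\times r)=(r\times \mathrm{id})(\mathrm{id}\times r)(r\times \mathrm{id}).
\]
It is \emph{non-degenerate} if all $\sigma_x$ and $\tau_y$ are bijective, and \emph{involutive} if $r^2=\mathrm{id}$.

\begin{convention}
The word \emph{solution} means a finite non-degenerate involutive set-theoretic solution. We denote a solution by its underlying set.
\end{convention}

The maps $\sigma_x$ generate the \emph{permutation group} $\G(X)$. A solution is \emph{indecomposable} if this group is transitive, and \emph{uniconnected} if it is regular. Identifying $x$ with $y$ whenever $\sigma_x=\sigma_y$ gives a solution $\Ret(X)$, the \emph{retraction} of $X$ \cite{ESS}. If repeated retraction leads to a single point, then $X$ is a \emph{multipermutation solution}, and the least number of retractions needed is its \emph{level}.

Indecomposable solutions have so far been counted under restrictions on the size, the level or the group. Etingof, Schedler and Soloviev \cite{ESS} showed that there is just one of each prime size. Jedli\v cka, Pilitowska and Zamojska-Dzienio \cite{JPZ} classified those of level at most~$2$ with an abelian permutation group. In size $n$ their number is $\sum_{d\mid k}k/d$, where $k^2$ is the largest square dividing~$n$. Castelli and Trappeniers \cite{CT} described the solutions with an abelian group in every level and counted them in level~$3$. Ced\'o and Okni\'nski \cite{CO} proved that indecomposable solutions of square-free size are multipermutation. Further classifications cover the size $p^2$ \cite{DPT}, small sizes \cite{AMV} and small permutation groups \cite{DW}. Closest to our subject is the paper \cite{JP} of Jedli\v cka and Pilitowska. They described all indecomposable solutions of level~$2$ and found that there are at least $2^{n/2}-1$ of them when $n$ is a power of~$2$. We know of no published result that determines the rate of growth when the level and the group are arbitrary. Vendramin has asked for asymptotic estimates of the number of solutions and for enumerations of the indecomposable ones \cite{V19,V24}.

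The aim of this paper is to count the whole class of indecomposable multipermutation solutions. Let $m(n)$ be the number of their isomorphism classes in size $n$. Put $p(n)=3$ if $3\mid n$, and otherwise let $p(n)$ be the least prime divisor of $n$. Writing $p=p(n)$, we prove in Main Theorem \ref{thm:main} that
\[
\log m(n)\sim \frac np\log p
\]
as $n\to\infty$ through composite numbers. If $p$ is fixed, and $4\nmid n$ in the case $p=2$, then there is $\delta>0$ with
\[
m(n)=\bigl(1+O(e^{-\delta n})\bigr)\,w(n/p)\,\frac{p^{n/p}}{p-1}.
\]
Here $w(N)$ is a weighted count of the uniconnected multipermutation solutions of size $N$, and it satisfies $1\le w(N)\le\exp(O(\log^3N))$. The formula reflects a structure theorem: almost all the solutions have a uniconnected retraction of size $n/p$. For a fixed odd prime $p$ we get $\log_p m(p^k)=p^{k-1}+\Theta(k^3)$. There is a version of the formula for every bound on the level.

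A multipermutation solution is built from a point by a tower of extensions. Bounding the number of choices at each step separately gives an exponential bound, but with the wrong base. The main work is to prove a trade-off between the steps. A step either has few choices, or it reduces the number of choices at every later step.

In Section \ref{sec:pre} we collect known results. Section \ref{sec:con} describes the towers and counts the extensions of a uniconnected solution. The trade-off is proved in Section \ref{sec:tow}, and the Main Theorem in Section \ref{sec:enum}. In Section \ref{sec:non} we apply the asymptotic formula to show that, for infinitely many $n$, a positive proportion of the indecomposable solutions are not multipermutation.

\section{Preliminaries}\label{sec:pre}

\begin{theorem}[{\cite{R05}}]\label{thm:rump}
Permutations $\sigma_x$, $x\in X$, of a finite set $X$ define a solution if and only if $\sigma_x\sigma_{\sigma_x^{-1}(y)}=\sigma_y\sigma_{\sigma_y^{-1}(x)}$ for all $x,y\in X$.
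\end{theorem}

A \emph{homomorphism} of solutions is a map $\pi$ with $\pi\sigma_x=\sigma_{\pi(x)}\pi$ for all $x$. A homomorphic image of a multipermutation solution is multipermutation, and its level is not larger \cite[Section 3]{CT}. The \emph{structure group} $G(X)$ has the generating set $X$ and the relations $x\,\sigma_x^{-1}(y)=y\,\sigma_y^{-1}(x)$. It acts on $X$ through the epimorphism $\lambda\colon G(X)\to\G(X)$ with $\lambda_x=\sigma_x$. We let permutations of $X$ act linearly on the free abelian group $\Z^X$ with basis $X$.

\begin{theorem}[{\cite{ESS}}]
The group $G(X)$ is solvable. It can be identified with the set $\Z^X$, fixing the elements of $X$, so that its product becomes $ab=a+\lambda_a(b)$.
\end{theorem}

In particular, for all $a,b\in G(X)$,
\begin{equation}\label{eq:swap}
a\,\lambda_a^{-1}(b)=a+b=b\,\lambda_b^{-1}(a).
\end{equation}
The kernel $L(X)$ of $\lambda$ is a sublattice of index $|\G(X)|$ in $\Z^X$. For $a\in L(X)$ and $g\in G(X)$ we have $ag=a+g$ and $gag^{-1}=\lambda_g(a)$. The quotient $\G(X)=G(X)/L(X)$ inherits the addition and is a \emph{brace} \cite{CJO}. A surjective homomorphism $X\to Y$ induces an epimorphism $G(X)\to G(Y)$, which is the linear map $\Z^X\to\Z^Y$.

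The \emph{weight} of $a\in G(X)$ is the number of its non-zero coordinates. It is preserved by inversion and by each $\lambda_g$, and the weight of a product is at most the sum of the weights.

We use the following standard facts about groups.
\begin{itemize}
\item (Galois) A finite primitive solvable group has the form $V\rtimes H_0$, where $V$ is a regular normal subgroup and a faithful irreducible $\F_pH_0$-module. All complements to $V$ are conjugate.
\item (Higman) In a primitive group, the orbit of a pair of distinct points is the edge set of a connected graph.
\item (Schreier) A subgroup of index $m$ in a group with $d$ generators is generated by at most $md$ words of length less than $2m$.
\item (Brauer-Nesbitt) If $W'\le W$ are lattices of the same rank for a finite group, then $W'/pW'$ and $W/pW$ have the same composition factors.
\end{itemize}

\begin{lemma}\label{lem:eigen}
Let $g$ be a permutation of a finite set $Y$ that moves $u$ points, and let $W$ be a $\langle g\rangle$-lattice with $W\otimes\Q\cong\Q^Y$. Let $p$ be a prime, and assume that $p$ or the order of $g$ is odd. For $\alpha\in\F_p^\times$, the homomorphisms $f\colon W\to\F_p$ with $fg=\alpha f$ form a space of dimension at most $|Y|-u/3$.
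\end{lemma}

\begin{proof}
The lattice $W$ has an invariant filtration whose factors are invertible $\Z[\zeta_d]$-modules, with $g$ acting as a primitive $d$-th root of unity $\zeta_d$. There is one factor for each cycle of $g$ and each divisor $d$ of its length. A factor contributes at most $1$ to the dimension. It contributes nothing unless $d=d_0p^i$, where $d_0$ is the order of $\alpha$. So a cycle of length $m$ contributes at most $1+v_p(m)$, where $v_p$ is the $p$-adic valuation. Under our assumption this is at most $2m/3$ for $m\ge2$.
\end{proof}

\section{A construction of solutions}\label{sec:con}

\begin{de}
An \emph{extension} is a surjective homomorphism $\pi\colon X\to Y$ of indecomposable solutions such that $\sigma_x$ depends only on $\pi(x)$. Its \emph{degree} is $|X|/|Y|$.
\end{de}

These are the indecomposable extensions by constant cocycles of \cite{V16}; see also \cite{LV}. The following description is a variant of the coset constructions in \cite{BCJ,R20}. We fix a base point in every solution, compatibly with all extensions.

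\begin{proposition}\label{prop:coset}
Let $Y$ be an indecomposable solution and let $H\le G(Y)$ be the stabilizer of its base point $y_0$. For a subgroup $H'$ of finite index in $H$, put
\[
X=G(Y)/H',\qquad \pi(gH')=\lambda_g(y_0),\qquad \sigma_x(gH')=\pi(x)gH'.
\]
Then $\pi$ is an extension of degree $[H:H']$, and every extension of $Y$ has this form.
\end{proposition}

\begin{proof}
By \eqref{eq:swap}, the permutation $\sigma_x\sigma_{\sigma_x^{-1}(x')}$ is the left multiplication by $\pi(x)+\pi(x')$. This is symmetric in $x$ and $x'$, so Theorem \ref{thm:rump} applies. Conversely, for any extension the assignment $\pi(x)\mapsto\sigma_x$ respects the defining relations of $G(Y)$. Thus $G(Y)$ acts transitively on $X$, compatibly with $\pi$, and we take for $H'$ the stabilizer of the base point.
\end{proof}

We call the extension \emph{primitive} if $H'$ is maximal in $H$. Inserting intermediate subgroups factors any extension into primitive ones. The map $X\to\Ret(X)$ is an extension. Hence every indecomposable multipermutation solution $X$ is the top of a \emph{tower}
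\[
X_0\longleftarrow X_1\longleftarrow\dots\longleftarrow X_t=X,\qquad |X_0|=1,
\]
of primitive extensions. Conversely, all members of a tower are multipermutation, since $\Ret(X_j)$ is an image of $X_{j-1}$. We call $X_j\to X_{j-1}$ \emph{step $j$}. We put $n_j=|X_j|$ and $q_j=n_j/n_{j-1}$, and we call $(q_1,\dots,q_t)$ the \emph{type} of the tower.

Let $M_k$ be the kernel of $\Z^{X_k}\to\Z^{X_{k-1}}$, and let $M_0=\Z^{X_0}$. For $k\geq1$ it is spanned by the differences of points in the same fibre. The group $G(X_k)$ acts on $X_k$ through $G(X_{k-1})$, so $M_k\le L(X_k)$. Now fix $Y=X_i$ and $G=G(Y)$. Let $J_k$ be the kernel of $G\to G(X_{k-1})$, with $J_0=G$. Then
\[
G=J_0\ge J_1\ge\dots\ge J_{i+1}=1,\qquad J_k/J_{k+1}=M_k .
\]
Each $J_k$ is $\lambda$-invariant and acts trivially on $X_k$. Conjugation on $M_k$ is the permutation action, and $\bigoplus_{k\le i}M_k\otimes\Q\cong\Q^Y$.

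For a subgroup $C$ of finite index in $G$, let $C_k$ be the image of $C\cap J_k$ in $M_k$. It has finite index in $M_k$. Let $\mathcal H$ be a finite group of homomorphisms from $C$ to an abelian group. Those members of $\mathcal H$ that vanish on $C\cap J_{k+1}$ induce a group $\mathcal H_k$ of homomorphisms on $C_k$, and
\begin{equation}\label{eq:filt}
|\mathcal H|=\prod_{k=0}^{i}|\mathcal H_k|.
\end{equation}

We count the primitive extensions of $Y$ by the usual method for maximal subgroups of solvable groups \cite{LS}. The group $H$ acts on the fibre over $y_0$ as a primitive group $V\rtimes H_0$. So the degree $q=|V|$ is a power of a prime $p$, and $V$ is an irreducible $\F_pH$-module. Let $C$ be the kernel of the action of $H$ on $V$. An element $c\in C$ acts on the fibre as the translation by a vector $\varphi(c)$, and $\varphi\colon C\to V$ is an $H$-equivariant epimorphism.

\begin{lemma}\label{lem:prim}
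Let $Y=X_i$ and let $q,p,V,C,\varphi$ be as above.
\begin{enumerate}
\item At most $q$ primitive extensions have given $V$ and $\varphi$.
\item The module $V$ is a composition factor of $\F_p^Y$, so there are at most $n_i$ choices for it.
\item There are at most $qn_ip^{n_i}$ primitive extensions of $Y$ of degree $q$.
\item Every prime divisor of $|\G(Y)|$ divides $n_i$.
\item If $Y$ is not uniconnected, and $p$ or $n_i$ is odd, then $Y$ has at most $pn_ip^{11n_i/12}$ extensions of degree~$p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $H'/\ker\varphi$ is a complement to $V$ in $H/\ker\varphi$, and these complements are conjugate.

(2) Take the largest $k$ with $\varphi(C\cap J_k)\ne0$. Then $V$ is a quotient of $C_k/pC_k$. Hence it is a composition factor of $M_k/pM_k$, which is a section of $\F_p^Y$.

(3) The largest quotient of $C_k$ that is a direct sum of copies of $V$ has at least $|\Hom_H(C_k,V)|$ elements. So $|\Hom_H(C_k,V)|\le|C_k/pC_k|$. By \eqref{eq:filt} we get $|\Hom_H(C,V)|\le p^{n_i}$. Now use (1) and (2).

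(4) This is known \cite{CO}, and it also follows by induction along the tower. Indeed, $L(Y)\le C$ by (2). So the normal subgroup $L(Y)$ acts as a $p$-group on every fibre of a primitive extension $X\to Y$. Its image in $\G(X)$ is the kernel of $\G(X)\to\G(Y)$.

(5) The fixed points of $H$ form a proper block, so $H$ has at most $3n_i/4$ orbits on $Y$. Hence some element of $H$ moves at least $n_i/4$ points. It acts on $V=\F_p$ as a scalar. Apply Lemma \ref{lem:eigen} to $W=\bigoplus_kC_k$, using (4) when $p=2$. Together with \eqref{eq:filt} this gives $|\Hom_H(C,V)|\le p^{11n_i/12}$.
\end{proof}

Next we turn to the extensions that will dominate the count. Let $Y$ be any uniconnected solution, not necessarily multipermutation, and let $N=|Y|$. The group $\Aut(Y)$ normalizes $\G(Y)$. Let $A(Y)$ be the stabilizer of $y_0$ in $\G(Y)\Aut(Y)$, and put
\[
a(Y)=|A(Y)|=[\Aut(Y):\Aut(Y)\cap\G(Y)].
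\]
If we identify $Y$ with $\G(Y)$, then $A(Y)$ becomes a group of automorphisms of $\G(Y)$. So $a(Y)\le N^{\log_2N}$, and each non-trivial element of $A(Y)$ moves at least $N/2$ points.

If $Y$ is multipermutation, then $\Aut(Y)$ is semiregular (see \cite{CT}), and hence $a(Y)$ divides $N$. Indeed, by induction an automorphism with a fixed point is trivial on $\Ret(Y)$. It therefore centralizes the transitive group $\G(Y)$ and is trivial.

\begin{proposition}\label{prop:uni}
Let $Y$ be a uniconnected solution of size $N$, and let $p$ be a prime such that $p$ or $a(Y)$ is odd. All but at most $N^2p^{N/2}$ of the extensions $X\to Y$ of degree $p$ are the retraction map of $X$. These solutions $X$ form
\[
\bigl(1+O(p^{-N/7})\bigr)\frac{p^N}{(p-1)\,a(Y)}
\]
isomorphism classes as $N\to\infty$, uniformly in $Y$ and $p$.
\end{proposition}

\begin{proof}
Here $H=L(Y)$ is a lattice of rank $N$, so it has $(p^N-1)/(p-1)$ subgroups $H'$ of index~$p$. Suppose that two distinct points $y,y'\in Y$ act in the same way on $X$. Then $y{y'}^{-1}=y-y'$, and all the conjugates $\lambda_g(y-y')$ lie in $H'$. They are the edges of a graph on $Y$ without isolated vertices. So they span a direct summand of $\Z^Y$, and hence of $H$, of rank at least $N/2$. This leaves at most $p^{N/2}$ subgroups $H'$ for each pair $y,y'$.

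Let $H'$ and $H''$ give solutions with retraction $Y$. An isomorphism between them induces some $\alpha\in\Aut(Y)$, which extends to an automorphism of $G(Y)$. Choose $g\in G(Y)$ that moves the image of the first base point to the second base point. Then $\lambda_g\alpha\in A(Y)$ and $H''=\lambda_g\alpha(H')$. Conversely, for such $g$ and $\alpha$ the map $bH'\mapsto\alpha(b)g^{-1}H''$ is an isomorphism. So the isomorphism classes are orbits of $A(Y)$. By Lemma \ref{lem:eigen}, a non-trivial element of $A(Y)$ fixes at most $p^{5N/6}$ subgroups $H'$. Thus all but $a(Y)p^{5N/6}$ of the subgroups lie in regular orbits. The estimate follows from $a(Y)\le N^{\log_2N}$.
\end{proof}

\begin{example}\label{ex:explicit}
Identify a uniconnected solution $Y$ with the group $\G(Y)$, and let $p\nmid N$. Every homomorphism $L(Y)\to\F_p$ then extends uniquely to $\Z^Y$. The extensions of degree $p$ are the solutions on $Y\times\F_p$ with
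\[
\sigma_{(x,u)}(y,v)=\bigl(\sigma_x(y),\ v+f(x^{-1}\sigma_x(y))\bigr),
\]
where $f\colon Y\to\F_p$ is an arbitrary non-zero function, taken up to a scalar.
\end{example}

\begin{example}\label{ex:cyclic}
The only indecomposable solution of size $N$ and level at most $1$ is the \emph{cyclic solution} $\Z_N$, with $\sigma_x(y)=y+1$. It has $a(\Z_N)=1$. Let $p\neq q$ be primes. A non-cyclic indecomposable multipermutation solution of size $pq$ retracts onto $\Z_p$ or $\Z_q$. The proof above therefore gives
\[
m(pq)=\frac{p^q-1}{p-1}+\frac{q^p-1}{q-1}-1 .
\]
The values $m(6)=10$ and $m(10)=36$ agree with the computer enumeration in \cite{AMV}.
\end{example}

\section{Solutions of arbitrary multipermutation level}\label{sec:tow}

In this section we bound the number of towers whose top has size $n$. Fix an integer $K\ge3$ and put $K'=K\cdot K!$. The symbols $O$ and $o$ refer to $n\to\infty$ with $K$ fixed. They may depend on $K$, but not on the tower.

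For a given type, let $s\ge1$ be the least index with $n_s\ge n/K$. Then $n_{s-1}<n/K$ and $q_{s+1}\cdots q_t\le K$. For $i\ge s$ the subgroup $J_s$ of $G(X_i)$ has orbits of size at most $K$ on $X_i$. If $V$ and $C$ belong to step $i+1$, then $[H:C]\le K!$. Consequently,
\begin{equation}\label{eq:index}
[J_s:J_s\cap gCg^{-1}]\le K'\quad\text{for } g\in G(X_i),\qquad [M_k:C_k]\le K'\quad\text{for } s\le k\le i .
\end{equation}

Let $j>s$ and $E\subseteq G(X_{j-1})$. For $y\in X_{j-1}$, the elements of $E$ that fix $y$ generate a group acting on the fibre of $X_j$ over $y$. Let $\mathcal P_y(E)$ be the partition of this fibre into its orbits. Let $U(E)$ be the set of those $y$ for which $\mathcal P_y(E)$ has more than one part.

\begin{de}
Step $j$ is \emph{mixing} if $j>s$ and every subgroup of index at most $K'$ in $J_s\le G(X_{j-1})$ contains a set $E$ of at most $\sqrt n$ elements, each of weight at most $4K'^2$, such that $|U(E)|\le n/\log n$.
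\end{de}

For a given type, this property depends only on $X_0,\dots,X_j$. We shall show that a step has few non-mixing choices, and that a mixing step restricts all the later ones. We begin with a lemma on generators.

\begin{lemma}\label{lem:gen}
Let $k\ge1$, and let a group $C$ act on $M_k$ through $\G(X_k)$. Let $W$ be a submodule of index at most $K'$, and let $B$ be a subgroup of $W$. If the module $M_k$ is generated by $B$ and $d$ further elements, then the module $W$ is generated by $B$ and $d+O(\log n)$ further elements.
\end{lemma}

\begin{proof}
Choose a subgroup $D$, spanned by at most $\log_2K'$ differences of points, with $W+D=M_k$. The pointwise stabilizer $C'$ of these points has index $n^{O(1)}$ in $C$. So $C$ is generated by $C'$ and $O(\log n)$ elements $h_i$. Let $B'$ be the subgroup spanned by $B$, the $d$ further elements, $D$ and all $h_iD$. Let $W'$ be the submodule generated by $B'\cap W$.

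Since $B'=(B'\cap W)+D$, the group $W'+D$ contains $B'$. It is mapped into itself by $C'$ and by each $h_i$. As $C$ acts through a finite group, $W'+D$ is a submodule, and so it equals $M_k$. Hence $W=W'+(D\cap W)=W'$. Finally, $(B'\cap W)/B$ is a subgroup of the abelian group $B'/B$, which has $d+O(\log n)$ generators.
\end{proof}

\begin{proposition}\label{prop:nonmix}
Fix a type, an index $j>s$ and the solutions $X_0,\dots,X_{j-1}$. There are at most $K^{n/K+o(n)}$ choices for step $j$ that are not mixing.
\end{proposition}

\begin{proof}
Put $Y=X_{j-1}$ and $G=G(Y)$. By Lemma \ref{lem:prim} we may fix the $\F_pH$-module $V$, and it suffices to count the maps $\varphi\colon C\to V$. Let $f$ be a non-zero linear form on $V$. Since $V$ is irreducible, $\varphi$ is determined by $f$ and the homomorphism $\psi=f\varphi\colon C\to\F_p$. Put $Z=G/C$, so that $|Z|=O(n)$. For each $z\in Z$ choose $g_z$ with $z=g_zC$. Define $C^z=g_zCg_z^{-1}$ and $\psi_z(c)=\psi(g_z^{-1}cg_z)$ for $c\in C^z$.

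\smallskip
\emph{Step 1: $\psi$ vanishes on many elements of small weight.} Let $\Lambda\le J_s$ be a subgroup of index at most $K'$ that violates the definition of mixing. Call $h\in\Lambda$ \emph{light} if its weight is at most $4K'^2$. Start with $E=\emptyset$. As long as possible, add to $E$ a light element that decreases the total number of parts of the partitions $\mathcal P_y(E)$ by more than $\sqrt n$. The process stops with $|E|\le\sqrt n$, and so $|U(E)|>n/\log n$. At that point each light element $h$ preserves every part of $\mathcal P_y(E)$, for all but at most $\sqrt n$ of the points $y$ fixed by $h$.

For $y\in U(E)$, choose $z\in Z$ with $\lambda_{g_z}(y_0)=y$, and use $g_z$ to identify the fibre over $y$ with $V$. An element $c\in C^z$ acts on this fibre as the translation by $\varphi(g_z^{-1}cg_z)$. The translations that preserve every part of $\mathcal P_y(E)$ form a proper subspace of $V$, so some non-zero linear form vanishes on them. There are fewer than $K$ such forms. Hence there are one form $f$ and a set $T\subseteq Z$ of size $\lceil n/(K\log n)\rceil$ with the following property:
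\begin{equation}\label{eq:sparse}
\text{for each light $h$, at most $\sqrt n$ points $z\in T$ satisfy $h\in C^z$ and $\psi_z(h)\ne0$.}
\end{equation}
The number of pairs $(f,T)$ is $\exp(O(|T|\log\log n))=e^{o(n)}$. So we may fix $f$ and $T$.

\smallskip
\emph{Step 2: a restriction of $\psi$ with few possibilities.} We have $|Z|/|T|=O(\log n)$ and $G$ is transitive on $Z$. A random choice therefore gives a set $S\subseteq G$ with $|S|=O(\log^2n)$ and $S^{-1}T=Z$. Fix such a set. For $s\le k<j$, choose two distinct points in one fibre of $X_k\to X_{k-1}$. By Higman's criterion their difference generates $M_k$ as a $G$-module. Lift it to an element $b_k\in J_k$ of weight $2$. Put
\[
R=\langle\,\lambda_g(b_k)\ :\ g\in S,\ s\le k<j\,\rangle\le J_s .
\]
This group has $O(\log^2n)$ generators and does not depend on $\psi$. We claim that there are only $e^{o(n)}$ possibilities for the family of restrictions $(\psi_z|_{R\cap C^z})_{z\in T}$.

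The subgroup $R\cap\Lambda$ has index at most $K'$ in $R$, so there are $\exp(O(\log^2n))$ possibilities for it. By \eqref{eq:index}, the group $R\cap\Lambda\cap C^z$ has index at most $K'^2$ in $R$. It is thus generated by words of length less than $2K'^2$ in the generators of $R$, and these elements are light. There are only $(\log n)^{O(1)}$ words of that length altogether. By \eqref{eq:sparse}, $\psi_z$ vanishes on $R\cap\Lambda\cap C^z$ for all $z\in T$ outside an exceptional set of size $\sqrt n(\log n)^{O(1)}$.

There are at most $2^{|T|}$ choices for the exceptional set. For $z$ outside it, $\psi_z|_{R\cap C^z}$ vanishes on a given subgroup of index at most $K'$, which leaves at most $K'$ possibilities. For exceptional $z$ there are $\exp(O(\log^2n))$ possibilities, because $R\cap C^z$ has $O(\log^2n)$ generators. This proves the claim.

\smallskip
\emph{Step 3: the restriction nearly determines $\psi$.} Let $\mathcal H$ be the group of all homomorphisms $C\to\F_p$ that vanish on $g_z^{-1}(R\cap C^z)g_z$ for every $z\in T$. Two maps $\psi$ with the same family of restrictions differ by a member of $\mathcal H$. We bound $|\mathcal H|$ by \eqref{eq:filt}. The lattices $C_k$ with $k<s$ have total rank $n_{s-1}<n/K$, so they contribute at most $p^{n/K}$.

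Let $s\le k<j$, and let $B_0\le M_k$ be spanned by the images of $\lambda_g(b_k)$, $g\in S$. By \eqref{eq:index}, the image of $R\cap J_k\cap C^z$ in $M_k$ contains a subgroup $B_z$ of index at most $K'$ in $B_0$. Put
\[
B=\sum_{z\in T}\lambda_{g_z}^{-1}(B_z)\le C_k .
\]
The members of $\mathcal H_k$ are $C$-invariant and vanish on $B$. The equality $S^{-1}T=Z$ means that $G$ is the union of the cosets $Cg_z^{-1}g$ with $z\in T$ and $g\in S$. Hence $\sum_{z\in T}\lambda_{g_z}^{-1}(B_0)$ generates $M_k$ as a $C$-module. So do $B$ and $O(|T|)$ further elements. By Lemma \ref{lem:gen}, the $C$-module $C_k$ is generated by $B$ and $o(n)$ further elements, and $|\mathcal H_k|\le p^{o(n)}$.

There are at most $\log_2K$ such indices $k$, and $p\le K$. Thus $|\mathcal H|\le K^{n/K+o(n)}$.
\end{proof}

Let $Q_i$ be the product of the degrees of the mixing steps among the first $i$ steps, and put $Q=Q_t$.

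\begin{proposition}\label{prop:mix}
Fix a type, an index $i$ with $s\le i<t$ and the solutions $X_0,\dots,X_i$. Put $q=q_{i+1}$. There are at most $q^{\,n_i/Q_i+n/K+o(n)}$ choices for step $i+1$.
\end{proposition}

\begin{proof}
Again we fix $V$, and we apply \eqref{eq:filt} to $\mathcal H=\Hom_H(C,V)$. By comparing ranks, the indices $k\le s$ contribute at most $q^{n_s}$. Let $e_k$ be the number of orbits of $H$ on $X_k$.

Suppose that $s<k\le i$ and that step $k$ is not mixing. The $H$-module $M_k$ is generated by $(q_k-1)e_{k-1}$ elements. Lemma \ref{lem:gen} with $B=0$ gives
\begin{equation}\label{eq:A}
|\mathcal H_k|\le q^{(q_k-1)e_{k-1}+o(n)},\qquad\text{and clearly}\quad e_k\le q_ke_{k-1}.
\end{equation}

Now suppose that step $k$ is mixing. We claim that
\begin{equation}\label{eq:B}
|\mathcal H_k|\le q^{o(n)}\qquad\text{and}\qquad e_k\le e_{k-1}+o(n).
\end{equation}
By \eqref{eq:index}, the image of $C\cap J_s$ in $G(X_{k-1})$ has index at most $K'$ in the subgroup $J_s$ of $G(X_{k-1})$. So it contains a set $E$ as in the definition of mixing. For $y\notin U(E)$ the fibre over $y$ lies in a single orbit of $H$. This gives the second inequality.

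Let $\bar C$ be the image of $C$ in $G(X_k)$, so that $\bar C\cap M_k=C_k$. Each element of $E$ has a lift to $G(X_k)$ of the same weight. Multiplying by a suitable element of $M_k$ moves this lift into $\bar C$. Only the coset of that element modulo $C_k$ matters, and every coset contains an element of weight $O(1)$. We thus obtain a set $\bar E\subseteq\bar C$ of lifts of weight $O(1)$.

Fix $h\in\bar E$. Let $A_h\le\Z^{X_k}$ be spanned by the fibres over those points of $X_{k-1}$ that are fixed by $h$. Define an additive map
\[
\mu_h\colon A_h\to M_k,\qquad \mu_h(a)=\lambda_h^{-1}(a)-a .
\]
Since $\mu_h(a)\in L(X_k)$, we have $\lambda_h^{-1}(a)=\mu_h(a)\,a$. Substituting this into \eqref{eq:swap}, we get
\begin{equation}\label{eq:key}
h\,\mu_h(a)=a\,\lambda_a^{-1}(h)\,a^{-1}.
\end{equation}
The pair $(\bar Ca,\lambda_a^{-1}(h))$ takes only $n^{O(1)}$ values, because $\bar C$ has index $O(n)$ and $h$ has bounded weight. By \eqref{eq:key}, this pair determines $h\mu_h(a)$ up to conjugation by $\bar C$. Consequently the group $W_h=\mu_h(A_h)\cap C_k$ has an image of order $n^{O(1)}$ in $\bar C/[\bar C,\bar C]$. This image has $O(\log n)$ generators.

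The sum of the groups $\mu_h(A_h)$, $h\in\bar E$, contains all differences of points in the fibre over any $y\notin U(E)$. Moreover, $W_h$ has index at most $K'$ in $\mu_h(A_h)$. Hence $M_k/\sum_hW_h$ is generated by $K|U(E)|+|E|\log_2K'=o(n)$ elements, and so is its subgroup $C_k/\sum_hW_h$. It follows that the image of $C_k$ in $\bar C/[\bar C,\bar C]$ has $o(n)+O(\sqrt n\log n)=o(n)$ generators. Every member of $\mathcal H_k$ factors through this image, which proves \eqref{eq:B}.

We have $e_s\le n_s$ and $Q_s=1$. By \eqref{eq:A}, \eqref{eq:B} and induction, $e_k\le n_k/Q_k+o(n)$ for $s\le k\le i$. The difference $n_k/Q_k-n_{k-1}/Q_{k-1}$ equals $0$ if step $k$ is mixing, and $(q_k-1)n_{k-1}/Q_{k-1}$ otherwise. In both cases
\[
\log_q|\mathcal H_k|\le n_k/Q_k-n_{k-1}/Q_{k-1}+o(n).
\]
Summing over $s<k\le i$ and adding $n_s$, we get $\log_q|\mathcal H|\le n_i/Q_i+o(n)$. Lemma \ref{lem:prim}(1) and (2) complete the proof.
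\end{proof}

A \emph{pattern} is a type together with a specification of which steps are mixing. There are $\exp(O(\log^2n))$ patterns.

\begin{theorem}\label{thm:towers}
For every $\varepsilon>0$ there is $K$ such that the following holds for all large $n$. For each pattern there are numbers $c_1,\dots,c_t$ such that, in a tower with this pattern, step $j$ has at most $c_j$ choices whatever the earlier steps are, and
\[
\prod_{j\text{ not mixing}}c_j\le e^{\varepsilon n},\qquad \prod_{j\text{ mixing}}c_j\le Q^{n/Q}e^{\varepsilon n}.
\]
\end{theorem}

\begin{proof}
For $j\le s$, Lemma \ref{lem:prim}(3) allows us to take $c_j=n(n/n_{j-1})^{n_{j-1}}$. We have $n_{j-1}\le 2^{j-s}n/K$, and the function $x\log(n/x)$ increases for $x\le n/3$. Therefore
\[
\sum_{j\le s}\log c_j\le\sum_{u\ge0}\frac{n\log(2^uK)}{2^uK}+o(n)=\frac{2n\log(2K)}{K}+o(n).
\]
There are at most $\log_2K$ steps $j>s$. For those that are not mixing we use Proposition \ref{prop:nonmix}. For a mixing step $j$ we use Proposition \ref{prop:mix}. The sequence $n_i/Q_i$ is non-decreasing, so $n_{j-1}/Q_{j-1}\le n/Q$, and we may take $c_j=q_j^{\,n/Q+n/K+o(n)}$. The product over the mixing steps is $Q^{n/Q+n/K+o(n)}$, where $Q\le K$. It remains to choose $K$ so that $(\log K)^2/K$ is small enough.
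\end{proof}

\section{Enumeration}\label{sec:enum}

For $1\le\ell\le\infty$, let $m_\ell(n)$ be the number of isomorphism classes of indecomposable multipermutation solutions of size $n$ and level at most $\ell$. Put
\[
w_\ell(N)=\sum_Y\frac1{a(Y)},
\]
where $Y$ runs over the isomorphism classes of uniconnected multipermutation solutions of size $N$ and level at most $\ell$. We write $m=m_\infty$ and $w=w_\infty$. By Example \ref{ex:cyclic} we have $w_\ell(N)\ge w_1(N)=1$.

\begin{proposition}\label{prop:w}
There are at most $\exp(O(\log^3N))$ uniconnected solutions of size $N$, up to isomorphism. For a fixed prime $p$ we have $\log_pw(p^k)\ge k^3/128-O(k^2)$.
\end{proposition}

\begin{proof}
By \cite{R20}, a uniconnected solution $Y$ is determined by the brace $\G(Y)$ and its element $\sigma_{y_0}$. A brace with a given additive group of order $N$ is determined by a regular subgroup of the holomorph of that group. The holomorph has order at most $N^{1+\log_2N}$, and the subgroup has at most $\log_2N$ generators. There are at most $N$ abelian groups of order $N$. This proves the first statement.

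For the second, put $d=\lfloor k/4\rfloor$. Let $Y$ be the group of units with constant term $1$ in $\F_p[\xi]/(\xi^{2d+1})$, and define $\sigma_x^{-1}(y)=(1+\xi x^{-1})y$. The inverse of $\sigma_x\sigma_{\sigma_x^{-1}(y)}$ is the multiplication by $1+\xi x^{-1}+\xi y^{-1}$, so $Y$ is a solution. It is uniconnected of size $p^{2d}$, since the elements $1+\xi x^{-1}$ generate the group $Y$. It is multipermutation, since retraction lowers the exponent $2d+1$ by one. The $p$-th powers in $Y$ are polynomials in $\xi^p$, so there is a group epimorphism $Y\to\F_p^d$.

Through this epimorphism, every function on $\F_p^d$ gives a homomorphism $\Z^Y\to\F_p$. Let $W_1\le W_2\le\Hom(L(Y),\F_p)$ consist of the restrictions obtained from polynomials of degree at most $1$ and at most $2$, respectively. The lattice $L(Y)$ has index $p^{2d}$, so
\[
\dim W_1\le d+1,\qquad \dim W_2/W_1\ge\binom d2-2d .
\]
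The group $\G(Y)$ acts on $\F_p^d$ by translations. Hence every subspace $W$ with $W_1\le W\le W_2$ is invariant, and its annihilator in $L(Y)$ is normal in $G(Y)$. If $\dim W=k-2d$, this annihilator defines a uniconnected multipermutation extension $X\to Y$ with $|X|=p^k$.

We have $d-1\le\dim W/W_1\le 2d+3$, so there are at least $p^{k^3/128-O(k^2)}$ choices for $W$. A given isomorphism class of $X$ arises from at most $p^{O(k^2)}$ of them. Indeed, $W$ is determined by a base point of $X$, a block system of the regular group $\G(X)$ and an automorphism of $Y$. Finally, $a(X)\le p^k$.
\end{proof}

The function $(\log x)/x$ decreases for $x\ge3$ and takes the same value at $2$ and $4$. So $p(n)$ maximizes it among the divisors of $n$. The maximum is attained at no other divisor unless $p(n)=2$ and $4\mid n$.

\begin{mthm}\label{thm:main}
Let $2\le\ell\le\infty$.
\begin{enumerate}
\item As $n\to\infty$ through composite numbers,
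\[
\log m_\ell(n)\sim\frac{n}{p(n)}\log p(n).
\]
\item For every prime $p$ there is $\delta>0$ with the following property. As $n\to\infty$ with $p(n)=p$, and with $4\nmid n$ if $p=2$,
\[
m_\ell(n)=\bigl(1+O(e^{-\delta n})\bigr)\,w_{\ell-1}(n/p)\,\frac{p^{n/p}}{p-1}.
\]
Moreover, all but a proportion $O(e^{-\delta n})$ of these solutions have a uniconnected retraction of size $n/p$.
\end{enumerate}
\end{mthm}

\begin{proof}
Put $p=p(n)$, $N=n/p$ and $\gamma=(\log p)/p$.

(1) As $n$ is composite and large, $N\ge\sqrt n$. Proposition \ref{prop:uni} for $Y=\Z_N$ gives the lower bound $m_2(n)\ge(1-o(1))p^{N-1}$.

The number $Q$ attached to a pattern divides $n$, so $Q^{n/Q}\le e^{\gamma n}$. Theorem \ref{thm:towers} therefore gives $\log m(n)\le\gamma n+o(n)$. This is the required upper bound when $p$ stays bounded. For $p\ge5$ all the degrees $q_j$ are at least $p$, and Lemma \ref{lem:prim}(3) gives
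\[
\log m(n)\le O(\log^2n)+\max_{\text{types}}\sum_{j=1}^t n_{j-1}\log q_j\le O(\log^2n)+\gamma n\Bigl(1+\frac1p+\frac1{p^2}+\cdots\Bigr).
\]
Since $\gamma n\ge\sqrt n$, this is the required upper bound when $p\to\infty$. Every sequence of composite numbers tending to infinity has a subsequence of one of these two kinds, and (1) follows.

(2) There is $\eta$ with $0<\eta\le\gamma/12$, depending only on $p$, such that $(\log Q)/Q\le\gamma-\eta$ for every divisor $Q\ne p$ of $n$. Apply Theorem \ref{thm:towers} with $\varepsilon=\eta/5$. A pattern with $Q\ne p$ has at most $e^{(\gamma-\eta+2\varepsilon)n}$ towers.

If $Q=p$, then there is exactly one mixing step $j$, and it has degree $p$. The other steps together contribute a factor of at most $e^{\varepsilon n}$. If $j<t$, then $n_{j-1}\le N/2$, and step $j$ has at most $np^{N/2}$ choices by Lemma \ref{lem:prim}(3). If $j=t$ and $X_{t-1}$ is not uniconnected, then it has at most $np^{11N/12}$ choices by Lemma \ref{lem:prim}(5). That statement applies because $N$ is odd when $p=2$.

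Sum over all patterns. With $O(e^{(\gamma-\eta/2)n})$ exceptions, every indecomposable multipermutation solution $X$ of size $n$ is an extension of degree $p$ of a uniconnected multipermutation solution $Y$. Since $a(Y)$ divides $N$, Proposition \ref{prop:uni} applies to $Y$. By Proposition \ref{prop:w}, we have $\Ret(X)=Y$ apart from at most $p^{N/2}\exp(O(\log^3n))$ further exceptions.

When $\Ret(X)=Y$, the solution $X$ determines $Y$ up to isomorphism, and its level exceeds that of $Y$ by one. Now add the estimates of Proposition \ref{prop:uni} over all $Y$ of level at most $\ell-1$. The main term is at least $e^{\gamma n}/(p-1)$, so the exceptions are absorbed in the error term.
\end{proof}

Together with Proposition \ref{prop:w}, this gives the second term of the expansion for prime powers.

\begin{cor}
Let $p$ be a fixed odd prime. As $k\to\infty$,
\[
m_2(p^k)\sim\frac{p^{\,p^{k-1}}}{p-1},\qquad \log_pm(p^k)=p^{k-1}+\Theta(k^3).
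\]
In particular, the solutions of level at most $2$ form a proportion $p^{-\Theta(k^3)}$ of all indecomposable multipermutation solutions of size $p^k$.
\end{cor}

\begin{remark}
The solutions classified in \cite{JPZ} are uniconnected, as a transitive abelian group is regular. They appear in the sum $w_2(N)$, and so they are among the retractions of typical solutions of level $3$.
\end{remark}

\begin{remark}
The exception in part (2) is necessary. Let $4\mid n$ and $3\nmid n$. The lattice $L(\Z_{n/4})$ has $(\tfrac12+o(1))2^{n/2}$ subgroups with a cyclic quotient of order $4$. As in Proposition \ref{prop:uni}, almost all of them give pairwise non-isomorphic solutions with retraction $\Z_{n/4}$. Adding the solutions with retraction $\Z_{n/2}$, we get $m_2(n)\ge(\tfrac32-o(1))2^{n/2}$. For these $n$ we have proved only part (1).
\end{remark}

\section{Solutions that are not multipermutation}\label{sec:non}

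Computer enumerations suggest that almost all solutions are multipermutation \cite{V24}. The corresponding statement for indecomposable solutions is false. The proof needs $m(n)$ up to a constant factor, which the Main Theorem provides.

\begin{theorem}
There is $c>0$ such that, for all large primes $P$, a proportion at least $c$ of the isomorphism classes of indecomposable solutions of size $24P$ are not multipermutation.
\end{theorem}

\begin{proof}
We first show that $w(8P)=O(1)$. Let $B$ be a brace of order $8P$ with $P>7$. Its additive Sylow subgroups $B_2$ and $B_P$ are $\lambda$-invariant subbraces. The subgroup $B_P$ is normal in the multiplicative group, so $B$ is a semidirect product of the trivial brace $\Z_P$ by $B_2$. It is determined by $B_2$ and one of at most $8$ homomorphisms $B_2\to\Z_P^\times$. Multiplying the component in $\Z_P$ by a unit is an automorphism of $B$. Hence the number of pairs consisting of such a brace and one of its elements is bounded, up to isomorphism. As in Proposition \ref{prop:w}, this gives $w(8P)=O(1)$. By the Main Theorem, $m(24P)=O(3^{8P})$.

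There is an indecomposable solution $Y_4$ of size $4$ with $\Ret(Y_4)=Y_4$ whose permutation group $D$ is dihedral of order $8$ \cite[Section 2]{AMV}. Let $Y_8\to Y_4$ be the extension given by $H'=L(Y_4)$, and let $Y=Y_8\times\Z_P$. Then $Y$ is uniconnected, $\G(Y)=D\times\Z_P$ and $\Ret(Y)=Y_4$. All the maps $\sigma_y$ have the same component $1$ in $\Z_P$. So $A(Y)$ acts trivially on the factor $\Z_P$, and $a(Y)\le|\Aut(D)|=8$.

By Proposition \ref{prop:uni}, there are at least $(1-o(1))3^{8P}/16$ non-isomorphic indecomposable solutions of size $24P$ with retraction $Y$. None of them is multipermutation.
\end{proof}

Our upper bounds use the retraction tower and do not apply to solutions that are not multipermutation. For square-free $n$ no such indecomposable solutions exist \cite{CO}, and the Main Theorem counts all indecomposable solutions. We do not know whether its part (1) holds for the number of all indecomposable solutions when $n$ is arbitrary.

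\end{document}
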